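# Structured Principal Subspace Estimation: A Short Proof of the Minimax Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Li and Ma established minimax lower bounds and risk upper bounds for estimating a principal subspace under an arbitrary structural constraint, in the matrix denoising and spiked Wishart models. This paper gives a short, elementary proof of their four main theorems. The lower bounds follow from one convexity inequality for the Kullback–Leibler divergence, which covers both models and all signal strengths. The upper bounds follow from a single net and the Cauchy–Schwarz inequality, which replace decoupling, Dudley's inequality and generic chaining. The upper bounds also become stronger: they involve only a local packing entropy, and they hold at every signal-to-noise ratio.

## 1. Introduction

Prior information about a principal subspace, such as sparsity, non-negativity or a linear restriction, can change how accurately the subspace can be estimated. Cai, Li and Ma (2021), abbreviated CLM below, quantified this effect for an arbitrary constraint set through its metric entropy. Their statements are simple, but their proofs are long and use several deep results on Gaussian processes.

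The purpose of this paper is to prove the same theorems by elementary means.

### 1.1 Problem Setup

Let $O(p,r)$ be the set of $p\times r$ matrices with orthonormal columns. Let $\Gamma=\mathrm{diag}(\lambda_1,\dots,\lambda_r)$ with $Lt\ge\lambda_1\ge\dots\ge\lambda_r\ge t/L>0$, where $L>1$ is fixed.

**Definition 1 (Matrix Denoising Model).** One observes $Y=U\Gamma V^\top+Z\in\mathbb R^{p_1\times p_2}$, where $U\in\mathcal C\subset O(p_1,r)$, $V\in O(p_2,r)$, and the entries of $Z$ are i.i.d. $N(0,\sigma^2)$. The set of such $(\Gamma,U,V)$ is denoted by $\mathcal Y$.

**Definition 2 (Spiked Wishart Model).** One observes $Y\in\mathbb R^{n\times p}$ with i.i.d. rows $Y_i\sim N(\mu,U\Gamma U^\top+\sigma^2I_p)$, where $U\in\mathcal C\subset O(p,r)$. The set of such $(\Gamma,U)$ is denoted by $\mathcal Z$.

Write $\Pi_U=UU^\top$. The loss and the risk are
$$d(U,W)=\|\Pi_U-\Pi_W\|_F,\qquad \mathcal R(\widehat U,U)=\mathbb E\,d(\widehat U,U).$$
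The rates in the two models are expressed through
$$\psi_1=\frac{\sigma\sqrt{t^2+\sigma^2p_2}}{t^2},\qquad \psi_2=\frac{\sigma\sqrt{t+\sigma^2}}{t\sqrt n}.$$

### 1.2 Related Works

We know of no proof of the general theorems other than that of CLM. The closest earlier work, and the ideas borrowed here, are as follows.

1. *Lower bounds for subspace estimation.* Local packings with Fano's inequality were used for sparse PCA by Vu and Lei (2013) and Cai, Ma and Wu (2013). To capture the dependence on $p_2$, Cai and Zhang (2018) put a truncated Gaussian prior on the right factor and compared the resulting mixtures with untruncated ones. CLM follow that route. We keep the idea of randomizing the right factor but change the prior. Our form of Fano's inequality is known; see Gerchinovitz, Ménard and Stoltz (2020).

2. *Divergences between mixtures.* Azizyan, Singh and Wasserman (2013, Proposition 24) bound the divergence between symmetric two-point Gaussian mixtures using the monotonicity of $\tanh$. Lemma 14 can be viewed as a matrix version of their argument. Lemma 15 combines two known devices. One is the comparison of a uniform frame with a Gaussian matrix through the polar decomposition (Marcus and Pisier, 1981; Tropp, 2012). The other is the duality behind the transportation lemma (Boucheron, Lugosi and Massart, 2013, Lemma 4.18), which Du et al. (2026) also apply to posterior means.

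3. *Upper bounds.* We start from the same curvature inequality as Vu and Lei (2013), Cai, Ma and Wu (2013) and CLM. Local entropy as a notion of dimension, and the decomposition into dyadic shells, go back to Le Cam (1973) and Birgé (1983); see also Neykov (2023). Our net argument is modelled on the textbook bound for an operator norm by a $1/2$-net. Combining exponential moments across scales by Hölder's inequality appears in Spokoiny (2017).

### 1.3 Main Contribution

We prove Theorems 5, 8, 9 and 10 of CLM, numbered as in arXiv:2002.07624. They appear here as Theorem 4, Corollary 8, Theorem 9 and Theorem 10. There are three simplifications.

First, the divergence between two invariant mixtures is bounded by one tangent-line inequality. This removes the truncation, the comparison of truncated and untruncated densities, and the split into weak and strong signals.

Second, the exponential moment of the relevant supremum is bounded in terms of itself. One net then replaces Dudley's inequality, the Arcones–Giné decoupling inequality and Talagrand's bound for Gaussian chaos.

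Third, both models are treated as instances of $Y=UB+Z$, so the Wishart model needs no separate analysis.

Beyond elementary facts, we quote only two standard tail bounds for the extreme singular values of a Gaussian matrix. They are used only for the Wishart upper bound.

### 1.4 Organization and Notation

Sections 2 and 3 state the results for matrix denoising, and Section 4 those for the Wishart model. Sections 5 and 6 contain examples and comments. The proofs are in the appendices.

We write $\langle A,B\rangle=\mathrm{tr}(A^\top B)$, $\|A\|$ for the spectral norm, and $\lambda_i(A)$ for the $i$-th largest singular value. A *standard Gaussian* matrix has i.i.d. $N(0,1)$ entries. Statements common to both models use $p$ for $p_1$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $L$ and on the constants in the hypotheses. We set $\mathbb B(U,\rho)=\{W:d(W,U)\le\rho\}$, and $\mathrm{diam}(\mathcal C)$ is the $d$-diameter of $\mathcal C$.

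If $c_1,\dots,c_r\in[0,1]$ are the singular values of $W^\top U$, then
$$d^2(U,W)=2\|(I-\Pi_W)U\|_F^2=2\sum_i(1-c_i^2).\tag{1}$$
By the SVD of $W^\top U$, we may replace $W$ by $WO$, with $O$ orthogonal, so that $W^\top U$ is symmetric and positive semidefinite. We then call $W$ *aligned* with $U$. In that case
$$\|U-W\|_F^2=2\,\mathrm{tr}(I_r-W^\top U)=2\sum_i(1-c_i)\le d^2(U,W).\tag{2}$$

## 2. Minimax Lower Bounds via Local Packing

**Definition 3 (packing and covering).** An $\epsilon$-packing of a set $T$ is a subset whose distinct points are more than $\epsilon$ apart. An $\epsilon$-covering is a subset such that every point of $T$ is at distance less than $\epsilon$ from it. The largest size of a packing is $\mathcal M(T,\epsilon)$, and the smallest size of a covering is $\mathcal N(T,\epsilon)$.

**Theorem 4.** *Consider the matrix denoising model. Let $U_0\in\mathcal C$, $\epsilon_0>0$ and $\alpha\in(0,1)$. Let $G$ be an $\alpha\epsilon_0$-packing of $\mathbb B(U_0,\epsilon_0)\cap\mathcal C$ with $|G|\ge2$. If*
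$$\epsilon_0=\psi_1\sqrt{c\log|G|}\wedge\mathrm{diam}(\mathcal C)$$
*for some $c\in(0,1/14]$, then*
$$\inf_{\widehat U}\sup_{\mathcal Y}\mathcal R(\widehat U,U)\ge\frac{\alpha\epsilon_0}{14}\ge\frac{\alpha\sqrt c}{14}\Big(\psi_1\sqrt{\log|G|}\wedge\mathrm{diam}(\mathcal C)\Big).$$

CLM state this for $c\le1/640$, with the dependence on $\alpha$ and $c$ left implicit. Our proof takes $\Gamma=tI_r$ and $V$ uniform on $O(p_2,r)$. This prior lies in the parameter space for every $L>1$ and every $p_2\ge r$, so no dimension has to be large.

## 3. Risk Upper Bound using Local Packing

The estimator is any measurable choice of
$$\widehat U\in\mathop{\rm arg\,max}_{W\in\mathcal C}\mathrm{tr}(W^\top YY^\top W).\tag{3}$$

**Definition 5 (entropy measures).** The local packing entropy of $\mathcal C$ is
$$\kappa=\sup_{U\in\mathcal C,\ \rho>0}\log\mathcal M\big(\mathbb B(U,\rho)\cap\mathcal C,\ \rho/2\big).$$
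Following CLM, we also consider the set
$$\mathcal T_U=\Big\{\frac{\Pi_W-\Pi_U}{d(W,U)}:W\in\mathcal C,\ d(W,U)>0\Big\}$$
with the Frobenius distance, and put
$$D_U=\int_0^\infty\!\sqrt{\log\mathcal N(\mathcal T_U,\epsilon)}\,d\epsilon,\qquad D'_U=\int_0^\infty\!\log\mathcal N(\mathcal T_U,\epsilon)\,d\epsilon,\qquad \Delta=\sup_{U\in\mathcal C}D_U.$$

A volume comparison in $\mathbb R^{p\times p}$ shows that $\kappa$ is finite. If $\mathcal C$ contains two distinct subspaces, then $\kappa\ge\log2$, as one sees by taking $\rho$ equal to their distance.

**Theorem 6.** *In the matrix denoising model, for every $\mathcal C$, the estimator (3) satisfies*
$$\sup_{\mathcal Y}\mathcal R(\widehat U,U)\le 288L^3\,\frac{\sigma\sqrt{\kappa\,(t^2+\sigma^2p_2+\sigma^2\kappa)}}{t^2}\wedge\mathrm{diam}(\mathcal C).$$

The bound of CLM is stated under a condition on the ratios $D'_U/D_U$. These are defined only when $\mathcal C$ contains at least three distinct subspaces. With exactly two, $D_U=D'_U=0$, and no bound proportional to $\Delta$ can hold, although Theorem 6 still applies. We therefore assume three distinct subspaces whenever these ratios appear.

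**Proposition 7.** *If $\mathcal C$ contains at least three distinct subspaces, then*
$$\kappa\le192\,\Delta^2\le768\sup_{U\in\mathcal C}(D'_U/D_U)^2.$$

**Corollary 8.** *If $t^2/\sigma^2\gtrsim\sup_{U\in\mathcal C}(D'_U/D_U)^2$, then*
$$\sup_{\mathcal Y}\mathcal R(\widehat U,U)\lesssim\psi_1\Delta\wedge\mathrm{diam}(\mathcal C).$$

Indeed, Proposition 7 gives $\sigma^2\kappa\lesssim t^2$ and $\sqrt\kappa\lesssim\Delta$, and we substitute these into Theorem 6.

## 4. The Spiked Wishart Model

### 4.1 Minimax Lower Bound

**Theorem 9.** *In the spiked Wishart model, Theorem 4 holds with $\mathcal Z$ in place of $\mathcal Y$ and $\psi_2$ in place of $\psi_1$.*

This includes the range $c\le1/32$ considered by CLM.

### 4.2 Risk Upper Bound

Let $\widehat\Sigma=n^{-1}\sum_i(Y_i-\bar Y)(Y_i-\bar Y)^\top$, and let $\widehat U$ maximize $\mathrm{tr}(W^\top\widehat\Sigma W)$ over $W\in\mathcal C$.

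**Theorem 10.** *In the spiked Wishart model with $n\ge2r+4$, for every $\mathcal C$,*
$$\sup_{\mathcal Z}\mathcal R(\widehat U,U)\lesssim\frac{\sigma\sqrt{\kappa\,(t+\sigma^2+\sigma^2\kappa/n)}}{t\sqrt n}\wedge\mathrm{diam}(\mathcal C).$$
*In particular, if $t/\sigma^2\gtrsim\sup_{U\in\mathcal C}(D'_U/D_U)^2$, then*
$$\sup_{\mathcal Z}\mathcal R(\widehat U,U)\lesssim\psi_2\Delta\wedge\mathrm{diam}(\mathcal C).$$

CLM assume $n\gtrsim\max\{\log(t/\sigma^2),r\}$. The logarithmic condition is not needed here. The condition $n\gtrsim r$ must be read with a sufficiently large constant, as it is in their proof: for $n\le r$, the matrix $\widehat\Sigma$ has rank less than $r$ and cannot identify a general $r$-dimensional subspace even without noise. For Theorem 10, $n\ge6r$ is enough.

## 5. Applications

In the standard examples, $\kappa$ can be bounded without an entropy integral.

**Proposition 11.** *Suppose that the span of each $W\in\mathcal C$ lies in one of $K$ given subspaces, each of dimension at most $k$. Then $\kappa\le\log K+kr\log17$.*

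For bounded $r$, this gives:

- $\kappa\lesssim p$ for any $\mathcal C$, which covers non-negative PCA/SVD and spectral clustering;
- $\kappa\lesssim k$ under a $k$-dimensional linear constraint;
- $\kappa\lesssim k\log(ep/k)$ when each column has at most $k$ nonzero entries, by taking $K=\binom pk^r$ coordinate subspaces of dimension at most $kr$.

For bounded $r$, the additional terms $\sigma^2\kappa$ and $\sigma^2\kappa/n$ in Theorems 6 and 10 can also be dropped. If the additional term exceeds the others under the square root, then $\psi_j\sqrt\kappa\ge1$, while $\mathrm{diam}(\mathcal C)\le\sqrt{2r}$.

## 6. Discussions

CLM bound the risk from below by a local entropy and from above by an entropy integral, and they compare the two example by example. Here both bounds use local packings. For bounded rank, they match whenever the packing $G$ in the lower bound has $\log|G|\asymp\kappa$, with $\alpha$ and $c$ fixed. We do not claim that they match for every $\mathcal C$, because $\kappa$ is a supremum over all radii and the lower bound uses only one.

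## Appendix A. Proof of the Main Theorems

Dividing the data by $\sigma$ replaces $t$ by $t/\sigma$ in the denoising model and by $t/\sigma^2$ in the Wishart model. We therefore take $\sigma=1$. All proofs concern
$$Y=UB+Z\in\mathbb R^{p\times m},\qquad B\in\mathbb R^{r\times m},\tag{4}$$
where $Z$ is standard Gaussian and independent of $B$.

### A.1 Risk Upper Bounds

Both upper bounds follow from one result for fixed $B$.

**Proposition 12.** *In (4), let $U\in\mathcal C$ and let $B$ be fixed, of rank $r$. If $\widehat U\in\mathcal C$ satisfies $\|\widehat U^\top Y\|_F\ge\|U^\top Y\|_F$, then*
$$\mathbb E\,d(\widehat U,U)\le\frac{288\sqrt{\kappa\,(\|B\|^2+m+\kappa)}}{\lambda_r(B)^2}.$$

**Proof.** If $\mathcal C$ contains only one subspace, the loss is zero. So assume $\kappa\ge\log2$. Put
$$v=\|B\|^2+m,\qquad \Xi=YY^\top-UBB^\top U^\top-mI_p.$$
We need the following Gaussian integral, which is computed in Appendix C.

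**Lemma 13.** *If $A$ is symmetric, $\|A\|_F\le1$ and $0\le\eta\le1/4$, then $\mathbb E e^{\eta\langle A,\Xi\rangle}\le e^{4\eta^2v}$.*

*Part I. One net.* Fix $\eta\in(0,1/8]$. For $W\in\mathcal C$ and $\rho>0$, define
$$S(W,\rho)=\sup_{W'\in\mathbb B(W,\rho)\cap\mathcal C}\frac{\langle\Pi_{W'}-\Pi_W,\Xi\rangle}{\rho},\qquad a=\sup_{W\in\mathcal C,\ \rho>0}\mathbb E e^{\eta S(W,\rho)}.$$
The number $a$ is finite, because $\eta<1/2$ and
$$0\le S(W,\rho)\le\|\Xi\|_F\le\|Z\|_F^2+2\|B\|\|Z\|_F+m\sqrt p.$$

Let $W_1,\dots,W_k$ be a maximal $\rho/2$-packing of $\mathbb B(W,\rho)\cap\mathcal C$. Then $k\le e^\kappa$, and every point of this set is within $\rho/2$ of some $W_i$. With $A_i=(\Pi_{W_i}-\Pi_W)/\rho$, we have $\|A_i\|_F\le1$ and
$$S(W,\rho)\le\max_{i\le k}\Big\{\langle A_i,\Xi\rangle+\tfrac12S(W_i,\rho/2)\Big\}.$$
The Cauchy–Schwarz inequality and Lemma 13 give
$$\mathbb E e^{\eta S(W,\rho)}\le\sum_{i\le k}\big(\mathbb E e^{2\eta\langle A_i,\Xi\rangle}\big)^{1/2}\big(\mathbb E e^{\eta S(W_i,\rho/2)}\big)^{1/2}\le e^{\kappa+8\eta^2v}\sqrt a.$$
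Taking the supremum over $W$ and $\rho$, and dividing by $\sqrt a$, we obtain
$$a\le e^h,\qquad h:=2\kappa+16\eta^2v\ge1.\tag{5}$$

*Part II. The risk.* Write $\hat d=d(\widehat U,U)$ and $s=\lambda_r(B)$. The hypothesis on $\widehat U$ says that $\langle\Pi_{\widehat U}-\Pi_U,YY^\top\rangle\ge0$. Since $\Pi_{\widehat U}-\Pi_U$ has trace zero, (1) yields
$$\langle\Pi_{\widehat U}-\Pi_U,\Xi\rangle\ge\langle\Pi_U-\Pi_{\widehat U},UBB^\top U^\top\rangle=\|(I-\Pi_{\widehat U})UB\|_F^2\ge\tfrac12s^2\hat d^{\,2}.$$
Thus $\rho/2<\hat d\le\rho$ implies $S(U,\rho)\ge s^2\rho/8$.

Set $\rho_0=8h/(\eta s^2)$. For $j\ge1$, Markov's inequality and (5) give
$$\mathbb P\big(2^{j-1}\rho_0<\hat d\le2^j\rho_0\big)\le e^{h-2^jh}\le e^{1-2^j}.$$
Consequently,
$$\mathbb E\hat d\le\rho_0\Big(1+\sum_{j\ge1}2^je^{1-2^j}\Big)\le2\rho_0=\frac{16}{s^2}\Big(\frac{2\kappa}{\eta}+16\eta v\Big).$$
For $\eta=\frac18\sqrt{\kappa/(v+\kappa)}$, the last bracket is at most $18\sqrt{\kappa(v+\kappa)}$. ∎

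**Proof of Theorem 6.** Apply Proposition 12 with $B=\Gamma V^\top$ and $m=p_2$, using $\|B\|\le Lt$ and $\lambda_r(B)\ge t/L$. The bound by $\mathrm{diam}(\mathcal C)$ holds because $\widehat U,U\in\mathcal C$. ∎

**Proof of Theorem 10.** Let $m=n-1$, and let $H\in O(n,m)$ have columns orthogonal to $(1,\dots,1)^\top$. Then $n\widehat\Sigma=(Y^\top H)(Y^\top H)^\top$, and we may write
$$Y^\top H=U\Gamma^{1/2}X+Z,$$
where $X\in\mathbb R^{r\times m}$ and $Z\in\mathbb R^{p\times m}$ are independent standard Gaussian matrices.

Condition on $X$ and apply Proposition 12 with $B=\Gamma^{1/2}X$. We have $\|B\|^2\le Lt\|X\|^2$ and $\lambda_r(B)^2\ge t\lambda_r(X)^2/L$. Averaging over $X$ and using the Cauchy–Schwarz inequality,
$$\mathbb E\,d(\widehat U,U)\le\frac{288L}{t}\big(\mathbb E\lambda_r(X)^{-4}\big)^{1/2}\sqrt{\kappa\,(Lt\,\mathbb E\|X\|^2+m+\kappa)}.\tag{6}$$

We now quote two tail bounds. By Davidson and Szarek (2001, Theorem II.13), for $u>0$,
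$$\mathbb P\big(\|X\|\ge\sqrt m+\sqrt r+u\big)\le e^{-u^2/2}.$$
By Halko, Martinsson and Tropp (2011, Proposition 10.4), for $m-r\ge4$ and $u\ge1$,
$$\mathbb P\Big(\lambda_r(X)^{-1}\ge\frac{e\sqrt m}{m-r+1}\,u\Big)\le u^{-(m-r+1)}.$$
Since $m\ge2r+3$, we have $m-r+1\ge\max\{5,m/2\}$. Integrating the tails gives $\mathbb E\|X\|^2\lesssim m$ and $\mathbb E\lambda_r(X)^{-4}\le5(2e)^4/m^2$.

Substituting into (6) proves the first claim; the bound by the diameter is again immediate. For the second claim, Proposition 7 gives $\kappa\lesssim t$ and $\sqrt\kappa\lesssim\Delta$. ∎

### A.2 Minimax Lower Bounds

Now let $B$ be random, with $\mathbb E\|B\|_F^2<\infty$. Assume that $OB$ has the same law as $B$ for every orthogonal $r\times r$ matrix $O$. Let $Q_U$ be the law of $Y$ in (4). With $Z_0$ an independent $r\times m$ standard Gaussian matrix, define
$$Y_0=B+Z_0,\qquad \widehat B=\mathbb E[B\mid Y_0],\qquad \beta=\tfrac1r\,\mathbb E\|\widehat B\|_F^2.$$
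The next two lemmas are proved in Appendix C.

**Lemma 14.** *For all $U,W\in O(p,r)$, we have $\mathrm{KL}(Q_U,Q_W)\le\frac12\beta\,d^2(U,W)$.*

**Lemma 15.** *If $B=tV^\top$ with $V$ uniform on $O(m,r)$, then $\beta\le7t^4/(t^2+m)$.*

**Proof of Theorems 4 and 9.** Take $\Gamma=tI_r$.

In the denoising model, draw $V$ uniformly from $O(p_2,r)$. Then $Y\sim Q_U$ with $B=tV^\top$, and Lemma 15 gives $\beta\le7\psi_1^{-2}$.

In the Wishart model, take $\mu=0$. Then $Y^\top\sim Q_U$, where $B$ is $r\times n$ with i.i.d. $N(0,t)$ entries. Here $\widehat B=\frac t{t+1}Y_0$, so $\beta=nt^2/(t+1)=\psi_2^{-2}$.

Write $G=\{U_1,\dots,U_M\}$. In both models, Lemma 14 and the condition on $\epsilon_0$ give
$$\mathrm{KL}(Q_{U_i},Q_{U_0})\le\tfrac72c\log M\le\tfrac14\log M.$$

For any estimator, the events $E_i=\{d(\widehat U,U_i)\le\alpha\epsilon_0/2\}$ are disjoint. Jensen's inequality gives $\mathbb E_Q\phi\le\mathrm{KL}(Q,Q')+\log\mathbb E_{Q'}e^\phi$ for bounded $\phi$. Taking $\phi=(\log M)1_{E_i}$, we get
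$$Q_{U_i}(E_i)\log M\le\tfrac14\log M+\log\big(1+(M-1)Q_{U_0}(E_i)\big).$$
Average over $i$, using the concavity of the logarithm and $\sum_iQ_{U_0}(E_i)\le1$:
$$\frac1M\sum_{i=1}^MQ_{U_i}(E_i)\le\frac14+\frac{\log(2-1/M)}{\log M}\le\frac14+\frac35=\frac{17}{20}.$$
The bound $3/5$ is checked directly for $M=2,3$, and for $M\ge4$ the ratio is at most $1/2$.

Hence the risk under some $Q_{U_i}$ is at least $\frac3{20}\cdot\frac{\alpha\epsilon_0}2\ge\frac{\alpha\epsilon_0}{14}$. This risk is an average of risks at points of the parameter space, so it is at most the maximum risk. ∎

## Appendix B. Calculation of Metric Entropies

**Proof of Proposition 7.** Let $N=\sup_{U\in\mathcal C}\mathcal N(\mathcal T_U,1/8)$. Covering numbers do not increase with the radius, so $\sqrt{\log N}\le8\Delta$.

Three distinct projections of rank $r$ lie on a common sphere, so they are not collinear. Hence $D_U>0$ for every $U$. Their triangle has an angle of at least $\pi/3$. At that vertex, $\mathcal T_U$ contains two points at distance at least $1$, so $N\ge2$.

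For $W\in\mathbb B(U,\rho)\cap\mathcal C$, write $\Pi_W-\Pi_U=sA$ with $s\in[0,\rho]$ and $A\in\mathcal T_U$, choosing $A$ arbitrarily if $s=0$. Label $W$ by the quarter of $[0,\rho]$ that contains $s$, and by the point nearest to $A$ in a smallest $1/8$-covering of $\mathcal T_U$. Two points with the same label satisfy
$$\|sA-s'A'\|_F\le|s-s'|+\rho\|A-A'\|_F\le\rho/2.$$
So a $\rho/2$-packing has at most $4N\le N^3$ points, and $\kappa\le3\log N\le192\Delta^2$.

Finally, $\mathcal T_U$ lies in the unit sphere, so both integrands in Definition 5 vanish for $\epsilon>2$. The Cauchy–Schwarz inequality gives $D_U^2\le2D'_U$, that is, $D_U^2\le4(D'_U/D_U)^2$. ∎

**Proof of Proposition 11.** In a $\rho/2$-packing of a ball of radius $\rho$, consider the members whose spans lie in one given subspace. Align all of them with one such member $W_0$. By (2), they lie within Frobenius distance $2\rho$ of $W_0$, in a linear space of dimension at most $kr$. They are more than $\rho/4$ apart, because $d(W,W')\le2\|W-W'\|_F$. A volume comparison bounds their number by $17^{kr}$. Summing over the $K$ subspaces completes the proof. ∎

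## Appendix C. Proof of Technical Lemmas

**Proof of Lemma 13.** For $z\sim N(0,1)$, $\mu\in\mathbb R$ and $|b|\le1/4$,
$$\log\mathbb E e^{b(2\mu z+z^2-1)}=\frac{2b^2\mu^2}{1-2b}-\frac12\log(1-2b)-b\le4b^2\mu^2+2b^2.$$
Write $A=\sum_ia_ie_ie_i^\top$ in an orthonormal eigenbasis. Set $\mu_{ij}=(e_i^\top UB)_j$ and $z_{ij}=(e_i^\top Z)_j$. The $z_{ij}$ are i.i.d. $N(0,1)$, we have $\sum_j\mu_{ij}^2\le\|B\|^2$, and
$$\langle A,\Xi\rangle=\sum_{i,j}a_i(2\mu_{ij}z_{ij}+z_{ij}^2-1).$$
Apply the scalar bound with $b=\eta a_i$ and sum:
$$\log\mathbb E e^{\eta\langle A,\Xi\rangle}\le\eta^2\sum_ia_i^2\,(4\|B\|^2+2m)\le4\eta^2v.\qquad∎$$

**Proof of Lemma 14.** For $x\in\mathbb R^{r\times m}$, let
$$f(x)=\log\mathbb E\exp\big(\langle B,x\rangle-\tfrac12\|B\|_F^2\big).$$
This function is smooth and convex, and Bayes' formula gives $\nabla f(Y_0)=\widehat B$. Since $\mathbb EB=0$, we have $-\frac12\mathbb E\|B\|_F^2\le f(x)\le\frac12\|x\|_F^2$, so all expectations below are finite.

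The invariance of $B$ has two consequences. First, $O\widehat B$ has the same law as $\widehat B$ for every orthogonal $O$, and therefore $\mathbb E\widehat B\widehat B^\top=\beta I_r$. Second, $Q_{WO}=Q_W$, so we may assume that $W$ is aligned with $U$. Put $J=I_r-W^\top U$.

The density of $Q_U$ with respect to the law of $Z$ is $y\mapsto e^{f(U^\top y)}$. Both $U^\top Z$ and $W^\top Z$ are standard Gaussian and independent of $B$. Thus, under $Q_U$, the matrix $U^\top Y$ has the law of $Y_0$, and $W^\top Y$ has the law of $Y_0-JB$.

A convex function lies above its tangent at $Y_0$, so
$$\mathrm{KL}(Q_U,Q_W)=\mathbb E\big[f(Y_0)-f(Y_0-JB)\big]\le\mathbb E\langle\widehat B,JB\rangle=\mathbb E\langle\widehat B,J\widehat B\rangle=\beta\,\mathrm{tr}J.$$
By (2), $\mathrm{tr}J\le d^2(U,W)/2$. ∎

**Proof of Lemma 15.** Let $F$ be an $r\times m$ standard Gaussian matrix, with polar decomposition $F=RV^\top$, where $R=(FF^\top)^{1/2}$. By orthogonal invariance, $V$ is uniform on $O(m,r)$ and independent of $R$, and $\mathbb ER=\gamma I_r$ for some $\gamma>0$. Hence $\mathbb E[F\mid V]=\gamma V^\top$.

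We have $\mathbb E\,\mathrm{tr}R^2=rm$ and $\mathbb E\,\mathrm{tr}R^4=rm(m+r+1)\le3rm^2$. Hölder's inequality gives $rm\le(r\gamma)^{2/3}(3rm^2)^{1/3}$, that is, $\gamma^2\ge m/3$.

Put $\tau=3t^2/m$ and $g(x)=\log\mathbb E e^{\langle B,x\rangle}$, where $B=tV^\top$. Jensen's inequality, applied once unconditionally and once given $V$, yields
$$0\le g(x)\le\log\mathbb E e^{(t/\gamma)\langle F,x\rangle}\le\tfrac\tau2\|x\|_F^2.$$

Since $\|B\|_F^2=rt^2$ is constant, $g$ differs from the function $f$ of the previous proof by a constant. So $g$ is convex and $\nabla g(Y_0)=\widehat B$. Evaluating its tangent at $Y_0$ at the point $\widehat B/\tau$ gives
$$\frac{\|\widehat B\|_F^2}{2\tau}\ge g(\widehat B/\tau)\ge g(Y_0)+\langle\widehat B,\widehat B/\tau-Y_0\rangle\ge\frac{\|\widehat B\|_F^2}{\tau}-\langle\widehat B,Y_0\rangle.$$
Thus $\|\widehat B\|_F^2\le2\tau\langle\widehat B,Y_0\rangle$. As $\mathbb E\langle\widehat B,Y_0\rangle=\mathbb E\langle B,Y_0\rangle=rt^2$, we obtain $m\beta\le6t^4$.

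Also $\beta\le\mathbb E\|B\|_F^2/r=t^2$, so $t^2\beta\le t^4$. Adding the two bounds proves the lemma. ∎
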